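# Hamiltonian structures and frozen Teichmüller parameters of compact homogeneous universes in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the canonical structure of spatially compact, locally homogeneous vacuum universes for any symmetry group and any dimension $n\ge3$ of space. The Teichmüller deformations split into those induced by homogeneity preserving diffeomorphisms and a complement that is frozen in time. On the frozen part, the gravitational symplectic form is an explicit cup product, and a Hamiltonian structure exists exactly when this product is nondegenerate. For simply transitive groups and $n\le4$, this happens only when nothing is frozen. For every $n\ge5$ there are vacuum models whose frozen parameters are canonically conjugate to one another. We also embed the generic degenerate Bianchi VII$_0$ and VIII models in symplectic families of exact solutions of the least possible dimension.

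## I. Introduction

Spatially homogeneous models are a standard testing ground for canonical gravity. Closing up their spatial sections makes the symplectic form finite, but it introduces Teichmüller parameters whose canonical status is unclear. Take the vacuum Bianchi VII$_0$ model on the three-torus. Its spatial geometry has seven parameters, which suggests twelve degrees of freedom after the Hamiltonian constraint. Its solutions depend on only eight. The known reduced Hamiltonian accounts for four.

Ashtekar and Samuel [2] related the degrees of freedom of class A models to outer automorphisms of the symmetry group $G$. Koike, Tanimoto and Hosoya [3] constructed the compact models. In Ref. [1], called TKH below, the same authors obtained Hamiltonians by realizing the Teichmüller deformations through homogeneity preserving diffeomorphisms (HPDs). That method requires
$$\chi\ge m, \tag{1}$$
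where $\chi=\dim{\rm Out}(G)$ and $m$ counts the parameters of the covering group. The inequality fails for the VII$_0$ torus (their a1/1 model) and for the nonrigid Bianchi VIII quotients (their d/$*$ models).

Kodama [4] computed the canonical structure case by case for the Thurston types $E^3$, Nil and Sol. He found that it is often degenerate, and proved that his moduli are constants of motion. His later classification [5] covers $H^2\times\mathbf R$ and $\widetilde{SL}_2$, but not their canonical structure. Compactification in higher dimensions is studied in Refs. [6, 7], but we know of no general description of the symplectic form.

We obtain three results.

* **A.** For any group, isotropy and dimension, the kernel of the symplectic form is the radical of a cup product on a canonical summand of $H^1(\Gamma,\mathfrak g)$, where $\Gamma$ is the covering group. This gives a necessary and sufficient condition for a Hamiltonian structure.
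* **B.** For simply transitive groups, (1) is always sufficient. It is necessary for $n\le4$, and fails to be necessary for every $n\ge5$.
* **C.** Under a genericity assumption, the missing momenta can be supplied by exact solutions, with one new parameter for each null direction.

The averaging that we use is standard in the cohomology of lattices [8]. Cup-product symplectic forms on representation spaces are due to Goldman and Karshon [9]. Result C applies the conformal method [14].

Section II sets up the phase space, and Section III derives Result A. Section IV treats examples and proves Result B. Section V proves Result C, and Section VI contains remarks.

## II. Variations of a compact homogeneous universe

This section fixes the phase space, following Refs. [1, 4], and separates the Teichmüller deformations into two kinds.

Let a Lie group $G$, possibly disconnected, act effectively and transitively with compact isotropy on a simply connected $n$-manifold $X$. We regard its Lie algebra $\mathfrak g$ as a space of vector fields on $X$. Space is the closed manifold $M=\Gamma\backslash X$, where $\Gamma\subset G$ is discrete and acts freely. When $X=G$, we call $G$ a *Bianchi group*, whatever $n$ is.

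The Cauchy data $z=(h_{ab},p^{ab})$ consist of a metric and a momentum density. Put $P^a{}_b=p^{ac}h_{cb}$. The symplectic form, the momentum constraint and the Hamiltonian for unit lapse are
$$\Omega(\delta z,\delta'z)=\int_M(\delta p\cdot\delta'h-\delta'p\cdot\delta h),\qquad C(\zeta)=\int_Mp\cdot\mathcal L_\zeta h,$$
$$H=\int_M\Big[\frac1{\sqrt h}\Big({\rm tr}P^2-\frac{({\rm tr}P)^2}{n-1}\Big)-\sqrt h\,R\Big].$$
For a vector field $\zeta$ on $M$, integration by parts gives
$$\delta C(\zeta)=\Omega(\delta z,\mathcal L_\zeta z). \tag{2}$$

We take $z$ to be $G$-invariant on $X$ and to satisfy the momentum constraint. We assume throughout that $\mathfrak g$ is its true symmetry algebra:

**(S)** Every vector field on $X$ that preserves $z$ belongs to $\mathfrak g$.

For a Bianchi group, (S) holds whenever $P$ has distinct eigenvalues. Indeed, after subtracting an element of $\mathfrak g$, such a field vanishes at a point. Its derivative there is antisymmetric and commutes with $P$, so it is zero. A Killing field with these properties vanishes.

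Now deform the covering group through homomorphisms $\rho_s:\Gamma\to G$. For small $s$ there are diffeomorphisms $\phi_s$ of $X$ with $\phi_s\gamma\phi_s^{-1}=\rho_s(\gamma)$ [10]. These are the Teichmüller diffeomorphisms of TKH. Together with invariant data $z_s$, they give data $\phi_s^*z_s$ on the fixed manifold $M$. The velocity of this family is
$$\delta z=e+\mathcal L_\xi z,\qquad \gamma^*\xi-\xi\in\mathfrak g\quad(\gamma\in\Gamma), \tag{3}$$
where $e$ lies in the space $E$ of invariant variations.

Let $\mathcal T$ be the space of variations (3) that satisfy the linearized momentum constraint, modulo the gauge variations $\mathcal L_\zeta z$. It is the formal tangent space of Kodama's diffeomorphism-invariant phase space. By (2), $\Omega$ is well defined on it. We say that the model *has a Hamiltonian structure at $z$* if $\Omega$ is nondegenerate on $\mathcal T$.

On invariant data, only the $C(\zeta)$ with invariant $\zeta$ matter. They vanish identically for $\zeta\in\mathfrak g$, and are otherwise independent by (2) and (S). Hence the only possible obstruction to realizing $\mathcal T$ by an actual family lies in ${\rm Hom}(\Gamma,G)$. Where there is none, nondegeneracy means that this family is a symplectic manifold near $z$.

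The fields $\xi$ in (3), taken modulo $\mathfrak g$, form the space $W=({\rm Vect}\,X/\mathfrak g)^\Gamma$. By a partition of unity, every cocycle $\Gamma\to\mathfrak g$ has the form $\gamma^*f-f$ for a smooth map $f:X\to\mathfrak g$. It therefore comes from $\xi=f^ik_i$, where $k_i$ is a basis of $\mathfrak g$. The space of infinitesimal Teichmüller deformations is thus
$$\mathsf H=W/{\rm Vect}\,M=H^1(\Gamma,\mathfrak g).$$
We read $m$ in (1) as $\dim\mathsf H$.

The compact space $\Gamma\backslash G$ carries a right-invariant probability measure. For a $\Gamma$-invariant tensor $F$, or an element $F$ of $W$, define
$$\langle F\rangle=\int_{\Gamma\backslash G}g^*F\,dg .$$
This projects onto the $G$-invariant objects and commutes with invariant linear differential operators. It preserves the integral over $M$ of a scalar density. Consequently
$$\int_MF_0\cdot F=\int_MF_0\cdot\langle F\rangle\quad\text{for invariant }F_0,\qquad \langle\mathcal L_\xi z\rangle=\mathcal L_{\langle\xi\rangle}z. \tag{4}$$

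Averaging preserves ${\rm Vect}\,M$, so it splits $\mathsf H$ into its image and kernel:
$$\mathsf H=\mathsf H_0\oplus\mathsf H_f .$$
The classes in $\mathsf H_0$ are those of infinitesimal HPDs. We call the classes in $\mathsf H_f$ *frozen*. The splitting does not depend on $z$.

Suppose that $G$ is connected. An infinitesimal HPD $\xi$ induces a derivation ${\rm ad}\,\xi$ of $\mathfrak g$. If this derivation is inner, $\xi$ differs from an element of $\mathfrak g$ by an invariant field, and its class vanishes. Hence
$$\mathsf H_0\subset{\rm Der}\,\mathfrak g/{\rm ad}\,\mathfrak g. \tag{5}$$
For a Bianchi group every derivation arises from automorphisms of $X=G$, so equality holds and $\dim\mathsf H_f=m-\chi$. Condition (1) then says precisely that $\mathsf H_f=0$.

## III. The symplectic form on the frozen parameters

We first show that any degeneracy lies in $\mathsf H_f$, and then compute $\Omega$ there.

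### A. Splitting of the phase space

By covariance, $\mathcal L_\xi z$ satisfies the linearized momentum constraint. The constraint therefore restricts only $e$. Its value on $e$ is an invariant covector density, so it suffices to test it against invariant vector fields.

Let $O\subset E$ consist of the $\mathcal L_\zeta z$ with $\zeta$ invariant. By (2), the constraint says that $e$ lies in the symplectic complement $O^\Omega$ of $O$ in $E$. This complement contains $O$. Also, $\Omega$ is nondegenerate on $E$, since $h$ identifies invariant $\delta h$ with invariant $\delta p$. Thus
$$\mathcal T_0=O^\Omega/O$$
is a symplectic vector space.

In (3) we may absorb $\mathcal L_{\langle\xi\rangle}z$ into $e$, and so assume $\langle\xi\rangle=0$. Suppose that the variation is a gauge variation $\mathcal L_\zeta z$. Averaging gives $e=\mathcal L_{\langle\zeta\rangle}z\in O$. Then (S) gives $\xi=\zeta-\langle\zeta\rangle$ in $W$, so the class of $\xi$ vanishes. The converse is clear. Therefore
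$$\mathcal T=\mathcal T_0\oplus\mathsf H_f. \tag{6}$$
By (4), the two summands are orthogonal for $\Omega$. We denote the restriction of $\Omega$ to $\mathsf H_f$ by $B$.

### B. The cup product

Consider variations produced pointwise by a matrix $U$:
$$\delta h=U^Th+hU,\qquad \delta p=-Up-pU^T+({\rm tr}\,U)\,p. \tag{7}$$
For two of them,
$$\delta p\cdot\delta'h=-2\,{\rm tr}(PU'U)-2\,{\rm tr}(pU^ThU')+2\,{\rm tr}\,U\;{\rm tr}(PU').$$
The middle term is symmetric in $U$ and $U'$. The integrand of $\Omega$ is therefore
$$2\,{\rm tr}(P[U,U'])+2\big({\rm tr}\,U\;{\rm tr}(PU')-{\rm tr}\,U'\;{\rm tr}(PU)\big). \tag{8}$$

Represent a class in $\mathsf H$ by $\xi=f^ik_i$, and put $\alpha^i=df^i$. This is a closed one-form on $M$ with values in the flat bundle with fiber $\mathfrak g$. Since $\mathcal L_{k_i}z=0$, the variation $\mathcal L_\xi z$ has the form (7) with $U^a{}_b=k_i^a\alpha^i_b$.

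Introduce the currents $Y_i=Pk_i$, and write $(k\wedge Y)^{ab}=k^aY^b-k^bY^a$. Substitution in (8) gives
$$B(\alpha,\beta)=2\int_M\kappa^{ab}_{ij}\,\alpha^i_a\beta^j_b,\qquad \kappa_{ij}=k_i\wedge Y_j+k_j\wedge Y_i. \tag{9}$$

The momentum constraint and Killing's equation give ${\rm div}\,Y_j=0$. It follows that
$${\rm div}(k_i\wedge Y_j)=\mathcal L_{k_i}Y_j=P[k_i,k_j].$$
This is antisymmetric in $i,j$, so ${\rm div}\,\kappa_{ij}=0$. Thus $\kappa$ is dual to a closed $(n-2)$-form with values in the symmetric forms on $\mathfrak g$. Equation (9) is its cup product with the two classes.

The evolution vector $\dot z$ for unit lapse and zero shift is invariant and preserves the momentum constraint, so it lies in $\mathcal T_0$. This agrees with the constancy of the moduli proved in Ref. [4]. Hamilton's equations $\Omega(\delta z,\dot z)=\delta H$ hold for all variations, and in particular on $\mathcal T$. Finally, $\mathcal L_\xi z(t)$ solves the linearized evolution equations, which conserve $\Omega$. We have proved the following.

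**Result A.** *The space $\mathcal T$ is the orthogonal sum of the symplectic space $\mathcal T_0$ and of $\mathsf H_f$ with the form (9). The form $B$ is constant in time, and*
$$\ker\Omega={\rm Rad}\,B .$$
*A Hamiltonian structure exists if and only if $B$ is nondegenerate. In that case $H$ generates the Einstein evolution.*

We write $\nu=\dim{\rm Rad}\,B$ for the nullity.

### C. A condition for the product to vanish

On $\mathsf H$ consider the linear functions
$$\mu(\xi)=\int_Mp\cdot\mathcal L_\xi h=2\int_MY_i^a\alpha^i_a,\qquad \delta{\rm Vol}(\xi)=\int_M\mathcal L_\xi\sqrt h .$$
By (4), both vanish on $\mathsf H_f$. We claim that $B=0$ whenever $\mu$ is a multiple of $\delta{\rm Vol}$.

Adding $c\sqrt h\,h^{ab}$ to $p^{ab}$ changes neither $\kappa$ nor the momentum constraint, and it adds $2c\,\delta{\rm Vol}$ to $\mu$. So we may assume $\mu=0$. Then $Y$ annihilates every closed $\mathfrak g$-valued one-form. By the Hodge decomposition, $Y_i={\rm div}\,\omega_i$ for a bivector density $\omega$ on $M$ with values in the dual flat bundle.

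Average $\omega$, letting $G$ act also on the index $i$. Since $Y$ is equivariant, we may thus take $\omega$ equivariant, which implies $\mathcal L_{k_i}\omega_j=-\mathcal L_{k_j}\omega_i$. Cartan's formula reads
$$k_i\wedge Y_j=\mathcal L_{k_i}\omega_j-{\rm div}(k_i\wedge\omega_j).$$
After symmetrization, $\kappa$ is a divergence. Since $\alpha$ and $\beta$ are closed, (9) vanishes.

The hypothesis holds for all data if $\delta{\rm Vol}$ is injective on $\mathsf H_0$. To test this for connected $G$, represent an HPD by a field $\xi$ that vanishes at one point. Its divergence is constant, and equals minus the trace of ${\rm ad}\,\xi$ on $\mathfrak g$ modulo the isotropy algebra. The trace on the isotropy algebra is zero, because automorphisms of a compact group preserve Haar measure. Hence $\delta{\rm Vol}(\xi)=-{\rm Vol}\cdot{\rm tr}\,{\rm ad}\,\xi$. Together with (5), this gives:

**(V)** *If $G$ is connected and every traceless derivation of $\mathfrak g$ is inner, then $B=0$ and $\nu=\dim\mathsf H_f$.*

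## IV. Four classes of examples

The table summarizes the main cases. Here $g$ and $r$ are the genus and the number of cone points of the base orbifold.

| $n$ | Model | $\dim\mathsf H_f$ | Least value of $\nu$ |
|---|---|---|---|
| any | completely solvable Bianchi groups | 0 | 0 |
| 3 | VII$_0$ on $T^3$ | 4 | 4 |
| 3 | VII$_0$ on the half-turn space | 2 | 2 |
| 3 | VIII | $6g-6+2r$ | $6g-6+2r$ |
| 3 | $H^2\times\mathbf R$ or $\widetilde{SL}_2$, $\dim G=4$ | $8g-6+2r$ | $8g-6+2r$ |
| 4 | VII$_0\times\mathbf R$ on $T^4$ | 8 | 4 |
| $\ge5$ | Eq. (17) | 2 | 0 |
| $2k+1\ge5$ | Eq. (18) | $4k^2-2k$ | 0 |

We use two theorems of Mostow [11, 8] on a lattice $\Gamma$ in a simply connected solvable group $G$.

1. $\Gamma$ meets the nilradical $N$ in a lattice $\Lambda$.
2. If $F$ is a finite-dimensional representation, and $\Gamma$ and $G$ have the same Zariski closure acting on $\mathfrak g\oplus F$, then $H^*(\Gamma,F)=H^*(\mathfrak g,F)$.

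The second theorem applies to unipotent representations of nilpotent groups. It also applies to $F=\mathfrak g$ when $G$ is completely solvable, meaning that all adjoint eigenvalues are real. In that case $m=\chi$, which proves the first row. This row contains the Bianchi I, II and VI$_0$ models of TKH.

If $N$ has codimension one, then $\Gamma/\Lambda$ is generated by one element $\gamma_0$. Inflation and restriction give the exact sequence
$$0\to\mathfrak g^N/(\gamma_0-1)\mathfrak g^N\to\mathsf H\to H^1(\mathfrak n,\mathfrak g)^{\gamma_0}\to0, \tag{10}$$
where $\mathfrak g^N$ is the centralizer of the Lie algebra $\mathfrak n$ of $N$. We shall also use the matrices
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad S_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad S_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad[S_1,S_2]=-2J .$$

### A. Torus bundles over the circle

Let $D\neq0$ be a traceless matrix on $V=\mathbf R^{n-1}$, diagonalizable over $\mathbf C$. Let $G=V\rtimes\mathbf R$, with product
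$$(x_0,s)(x,t)=(x_0+e^{sD}x,\;s+t).$$
Its algebra is spanned by the translations $\partial_x$ and by $k_0=Dx\cdot\partial_x+\partial_t$. Let $\Gamma$ be any lattice, let $t_0>0$ be the $t$-component of $\gamma_0$, and put $A=e^{t_0D}$. We write $\mathfrak z(\cdot)$ for centralizers in $\mathfrak{gl}(V)$.

We first find $\mathsf H_f$. A cocycle $x\mapsto Sx+\lambda(x)k_0$ on $V$ must satisfy $\lambda(x)Dy=\lambda(y)Dx$. Since $D$ has rank at least two, $\lambda=0$. The coboundaries have $S\in\mathbf RD$. Because $A$ is diagonalizable, the outer terms of (10) are $\ker(A-1)$ and $\mathfrak z(A)/\mathbf RD$.

These classes are represented by
$$\xi_{S,v}=(Sx+tv)\cdot\partial_x,\qquad S\in\mathfrak z(A),\quad Av=v .$$
Indeed, the cocycle of $\xi_{S,v}$ restricts to $S$ on $\Lambda$, and for $S=0$ it sends $\gamma_0$ to $t_0v$. All of them are integrable, since the maps $(x,t)\mapsto(e^Sx+tv,t)$ conjugate $\Gamma$ into $G$. Lattice deformations of this kind are known; see Ref. [12], §2.1.

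Modulo $\mathfrak g$, pullback by $(x_0,s)$ replaces $(S,v)$ by $(e^{-sD}Se^{sD},e^{-sD}v)$. Averaging over $0\le s\le t_0$ gives
$$\mathsf H_f=\mathfrak m\oplus\mathfrak u,\qquad\mathfrak m=[D,\mathfrak z(A)],\qquad\mathfrak u=D\ker(A-1). \tag{11}$$

Next we compute $B$. The components of $z$ depend only on $t$. The $V$-block of $P$ is $e^{tD}P_Ve^{-tD}$, and its $t$-row restricted to $V$ is $P^te^{-tD}$, with $P_V$ and $P^t$ constant. Let $|M|$ be the coordinate volume. Put $q=2|M|P^t$, and let $Q$ be the projection of $2|M|P_V$ onto $\mathfrak z(D)$ along $[D,\mathfrak{gl}(V)]$.

The invariant vector fields are spanned by the $e^{tD}y\cdot\partial_x$ and by $\partial_t=k_0-Dx\cdot\partial_x$. The momentum constraints are therefore
$$qD=0,\qquad{\rm tr}(QD)=0. \tag{12}$$
The variation $\mathcal L_{\xi_{S,v}}z$ has the form (7) with $U=\begin{pmatrix}S&v\\0&0\end{pmatrix}$, which is traceless for $S\in\mathfrak m$. Integrating (8) gives a form of Kirillov–Kostant type:
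$$B\big((S,v),(S',v')\big)={\rm tr}(Q[S,S'])+q(Sv'-S'v). \tag{13}$$

One case needs separate treatment. Put $\varepsilon=1$ if $D$ has rank two and $A=\pm1$ on ${\rm im}\,D$, and put $\varepsilon=0$ otherwise. When $\varepsilon=1$, $D$ is a multiple of $J$ on its image in a suitable basis, and $\mathfrak m$ contains $S_1,S_2$ acting on that plane. By (12), $Q$ is scalar on the plane and $q$ vanishes on it. Hence $S_1$ and $S_2$ lie in ${\rm Rad}\,B$. In this case let $\mathfrak m'$ be their ${\rm ad}\,D$-invariant complement in $\mathfrak m$. When $\varepsilon=0$, let $\mathfrak m'=\mathfrak m$.

The trace form is nondegenerate on $\mathfrak m'$. The operator ${\rm ad}\,Q$ preserves both $\mathfrak m'$ and its subspace ${\rm Hom}(\ker D,\mathfrak u)$, and this subspace contains $v\otimes q$ for $v\in\mathfrak u$. The radical of (13) on $\mathfrak m'\oplus\mathfrak u$ is therefore given by
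$$[Q,S]=v\otimes q,\qquad qS|_{\mathfrak u}=0. \tag{14}$$

Suppose that
$$\Delta(Q)=\det({\rm ad}\,Q|_{\mathfrak m'})\ne0. \tag{15}$$
For each $v$, the first equation in (14) then has a unique solution $S$. It lies in ${\rm Hom}(\ker D,\mathfrak u)$, so it also satisfies the second equation. This radical thus has dimension $\dim\mathfrak u$. Condition (15) holds on a dense subset of $\mathfrak z(D)$, and nullity can only increase in a limit. We conclude that
$$\nu\ \ge\ \dim\ker(A-1)-\dim\ker D+2\varepsilon, \tag{16}$$
with equality under (15).

It remains to show that vacuum data can satisfy (15). Over $\mathbf C$, take $D={\rm diag}(d_i)$ and $Q={\rm diag}(Q_i)$. Then $\Delta$ is a product of factors $Q_i-Q_j$. Such a factor vanishes identically on the hyperplane $\sum d_iQ_i=0$ only if $d_i=-d_j$ and all other eigenvalues vanish. These are exactly the factors removed when $\varepsilon=1$. So $\Delta$ is not identically zero on the real hyperplane ${\rm tr}(P_VD)=0$.

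The matrices with distinct real eigenvalues form a connected open set, invariant under change of sign. This set therefore meets the hyperplane. Choose $P_V$ in the intersection with $\Delta\ne0$.

At $t=0$, choose a metric on $V$ making the eigenvectors of $P_V$ orthogonal, and add $dt^2$. Let $P$ be block diagonal, with its last eigenvalue different from the others. Then (12) and (S) hold. The scalar curvature is $R=-{\rm tr}\,D_{\rm sym}^2\le0$, where $D_{\rm sym}$ is the self-adjoint part of $D$.

Write $P=P_0+c\mathbf 1$ with $P_0$ traceless. The Hamiltonian constraint becomes
$$\frac{n}{n-1}c^2={\rm tr}P_0^2-R\det h .$$
We solve it by adjusting $c$, which affects none of (12), (15) and (S).

Since (15) and distinctness of the eigenvalues of $P$ are open conditions, *equality holds in (16) on a nonempty open set of vacuum data.*

### B. Three dimensions

A group with a lattice is unimodular. The unimodular Bianchi groups that are not completely solvable are VII$_0$, VIII and IX. The outer derivations of VII$_0$ are the multiples of the dilation of $V$, and the other two algebras are simple. So (V) applies to all three. *In three dimensions, every frozen direction of a Bianchi group is null.*

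For VII$_0$, Eq. (11) gives $\dim\mathsf H_f=4$ if $A=1$, two if $A=-1$, and zero otherwise. On the torus, $\dim\mathcal T_0=6$ and $\dim\mathcal T=10$. The Hamiltonian constraint and time translations remove two dimensions from each. This explains the numbers four and eight in the Introduction. For IX, $\Gamma$ is finite and $\mathsf H=0$.

For VIII, $\Gamma$ is a central extension by $\mathbf Z$ of a cocompact Fuchsian group [13]. That group fixes no nonzero vector of $\mathfrak{sl}_2$, so inflation identifies its first cohomology with $\mathsf H$. This space has dimension $6g-6+2r$ and is tangent to Teichmüller space [10]. Since $\chi=0$, all of it is null.

The parameters that TKH set aside in the a1/1 and d/$*$ models are thus exactly the kernel of $\Omega$.

Criterion (V) also covers the connected four-dimensional isometry groups of $H^2\times\mathbf R$ and $\widetilde{SL}_2$. Here $\mathfrak g=\mathfrak{sl}_2\oplus\mathbf R$, and the same argument gives $m=6g-6+2r+b_1(M)$.

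* For $H^2\times\mathbf R$, $b_1=2g+1$, and stretching the line spans $\mathsf H_0$.
* For $\widetilde{SL}_2$, $b_1=2g$ and $\mathsf H_0=0$. Indeed, the isotropy generator has an elliptic component and a central one. A derivation preserving its line would rescale both equally, and invariance of the Killing form forbids this.

In both cases $\nu=8g-6+2r$.

### C. Four dimensions

We show that $\mathsf H_f\ne0$ implies $\nu>0$ for every four-dimensional Bianchi group.

The nonsolvable algebras are $\mathfrak{su}_2\oplus\mathbf R$ and $\mathfrak{sl}_2\oplus\mathbf R$, to which (V) applies. The completely solvable ones have $\mathsf H_f=0$.

In the remaining cases the nilradical has dimension three. For if its dimension were at most two, it would be abelian and self-centralizing. By unimodularity, $\mathfrak g/\mathfrak n$ would embed as an abelian subalgebra of $\mathfrak{sl}(\mathfrak n)$, forcing $\dim\mathfrak g\le3$.

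Suppose that $\mathfrak n=\mathbf R^3$. Then $D$ has eigenvalues $\lambda\pm i\theta$ and $-2\lambda$, with $\theta\ne0$, and subsection A applies.

* If $\lambda\ne0$, no eigenvalue of $A$ has modulus one. A repeated eigenvalue of $A\in SL(3,\mathbf Z)$ would be a rational unit, hence $\pm1$. So the eigenvalues are distinct and differ from $1$, and (11) gives $\mathsf H_f=0$.
* If $\lambda=0$, then either $\varepsilon=1$ and $\nu\ge2$, or (11) again gives $\mathsf H_f=0$.

Suppose instead that $\mathfrak n$ is the Heisenberg algebra. Unimodularity leaves only
$$[e_1,e_2]=e_3,\qquad[e_0,e_1]=e_2,\qquad[e_0,e_2]=-e_1 .$$
Let $f:\mathfrak n\to\mathfrak g$ be a cocycle with $e_0$-component $\lambda$. The cocycle identity on $(e_1,e_3)$ and $(e_2,e_3)$ gives $f(e_3)\in\mathbf Re_3$. On $(e_1,e_2)$ it gives
$$f(e_3)\equiv-\lambda(e_1)e_1-\lambda(e_2)e_2\pmod{e_3}.$$
Thus $\lambda=0$, so $f$ is a derivation of $\mathfrak n$, and $H^1(\mathfrak n,\mathfrak g)=\mathfrak{gl}_2/\mathbf RJ$.

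Since $\mathfrak g^N=\mathbf Re_3$, Eq. (10) gives $m=4$ if $e^{t_0J}=\pm1$, and $m=2$ otherwise. The dilation of $\mathfrak n$ and the map $e_0\mapsto e_3$ are independent outer derivations. So $\mathsf H_f=0$ in the second case.

In the first case, let $\xi_S$ generate the automorphisms of $N$ induced by $S\in\mathfrak{sl}_2$, acting on $X=N\times\mathbf R$. As before, $\xi_{S_1}$ and $\xi_{S_2}$ have zero average and independent classes, so they span $\mathsf H_f$.

In the frame formed by $\partial_t$ and the left-invariant fields of $N$, the field $\xi_S$ acts by (7) with $U=S\oplus0$. Since $\xi_J+\partial_t\in\mathfrak g$, Eq. (8) gives
$$B(S_1,S_2)=-2\mu(\xi_J)=2C(\partial_t)=0 .$$
This completes the list.

### D. Five and more dimensions

For $n\ge5$ take
$$D=J\oplus\tfrac12J\oplus0_{n-5},\qquad\Gamma=\mathbf Z^{n-1}\rtimes\pi\mathbf Z. \tag{17}$$
The monodromy $A$ is a half turn on the first plane and a quarter turn on the second. Hence $\mathfrak u=0$, $\varepsilon=0$, and $\mathfrak m$ is spanned by $S_1,S_2$ on the first plane. Thus $m=\chi+2$, and (1) fails. Nevertheless, subsection A gives $\nu=0$ on an open set of vacuum data.

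The two frozen parameters describe the shape of the first two-torus. On the two planes write $Q=(a+\ell J)\oplus(a'+\ell'J)$. Equations (12) and (13) give
$$\ell+\tfrac12\ell'=0,\qquad B(S_1,S_2)=4\ell .$$
The matrices $S_1,S_2$ generate orthogonal motions of speed two in the hyperbolic plane of torus shapes. So, up to orientation, $B$ is $\ell$ times the hyperbolic area form. With one rotating plane, the momentum constraint forces $\ell=0$. With two, their momenta around the circle can cancel.

For an explicit solution with $n=5$, take at $t=0$
$$h={\rm diag}(2,1,1,3,1),\qquad P=\begin{pmatrix}0&1\\2&0\end{pmatrix}\oplus\begin{pmatrix}0&3\\1&0\end{pmatrix}\oplus(0)\;-\;\sqrt{10}\,\mathbf 1 .$$
Then $p=Ph^{-1}$ is symmetric, $P$ has distinct eigenvalues, and ${\rm tr}(P_VD)=-1+1=0$. Also $R=-5/12$, so the Hamiltonian constraint reads $\frac54\cdot10=10+\frac52$. Here $\ell=|M|=\pi\neq0$.

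The number of frozen parameters can be made arbitrarily large. For $k\ge2$ take
$$D=J\oplus3J\oplus\dots\oplus(2k-1)J,\qquad\Gamma=\mathbf Z^{2k}\rtimes\pi\mathbf Z. \tag{18}$$
Now $A=-1$ and $\dim\mathsf H_f=4k^2-2k$, while the right side of (16) is again zero.

Collecting these cases, we have the following.

**Result B.** *For a Bianchi group, $\chi\ge m$ implies that the model has a Hamiltonian structure. For $n=3$ and $n=4$ the converse holds, for every lattice and all data satisfying (S). For every $n\ge5$ there is a model with $\chi<m$ that has a Hamiltonian structure on a nonempty open set of vacuum data.*

## V. Supplying the missing momenta

Kodama [4] interpreted degeneracy as a coupling to inhomogeneous degrees of freedom. We now construct the partners of the null directions as exact solutions.

Let $z$ satisfy all the vacuum constraints, with extrinsic curvature $K$ and mean curvature $\tau\ne0$. Let $\mathcal T'\subset\mathcal T$ be defined by $\delta H=\delta\tau=0$. Both conditions hold on $\mathsf H_f$. On $\mathcal T_0$ they form a second-class pair, since $|\dot\tau|=|K|^2>0$. So the kernel of $\Omega$ on $\mathcal T'$ is still ${\rm Rad}\,B$.

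Let $\mathcal S$ be a smooth family $z(s)$ of locally homogeneous vacuum data with mean curvature $\tau$, whose tangent space at $z(0)=z$ maps isomorphically onto $\mathcal T'$. We assume:

1. Every conformal Killing field of $h$ on $X$ lies in $\mathfrak g$.
2. The space of conformal Killing fields of $h(s)$ on $M$ has constant dimension.

Let $\xi_1,\dots,\xi_\nu$ represent a basis of ${\rm Rad}\,B$. Let $\sigma_l(s)$ be the transverse traceless (TT) part of the fixed tensor $\mathcal L_{\xi_l}h$ with respect to $h(s)$, written as a contravariant density. It is smooth in $s$ by assumption 2.

The $\sigma_l(0)$ are independent. For if $\mathcal L_\xi h$ has no TT part, York's decomposition [14] gives $\mathcal L_\xi h=\mathcal L_\zeta h+fh$ with $\zeta$ defined on $M$. By assumption 1, $\xi-\zeta\in\mathfrak g$, so the class of $\xi$ vanishes.

Let $\sigma_0(s)$ be the traceless part of $p(s)$, which is TT. For $y\in\mathbf R^\nu$, put $\sigma=\sigma_0+y^l\sigma_l$ and
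$$\hat h=\varphi^{4/(n-2)}h(s),\qquad\hat p=\varphi^{-4/(n-2)}\sigma-\tfrac{n-1}n\,\tau\sqrt{\hat h}\;\hat h^{-1}.$$
These data satisfy the momentum constraint. With $a_n=4(n-1)/(n-2)$ and $|\sigma|^2={\rm tr}(\sigma h\sigma h)/\det h$, the Hamiltonian constraint is
$$-a_n\nabla^2\varphi+R\varphi-|\sigma|^2\varphi^{-\frac{3n-2}{n-2}}+\tfrac{n-1}n\tau^2\varphi^{\frac{n+2}{n-2}}=0 .$$

For $y=0$ it is solved by $\varphi=1$. Its linearization there is $a_n(-\nabla^2+|K|^2)$, which is invertible. The implicit function theorem gives a smooth positive solution $\varphi(s,y)$ for small $(s,y)$.

On the enlarged family the canonical one-form is
$$\int_M\hat p\cdot d\hat h=\int_M\sigma\cdot dh-\tfrac{2(n-1)}n\,\tau\,d\widehat{\rm Vol}.$$
The last term is exact. At $y=0$ we therefore have
$$\Omega=\Omega|_{\mathcal S}+dy^l\wedge\vartheta_l,\qquad\vartheta_l=\int_M\sigma_l\cdot dh. \tag{19}$$
At $z$, the matrix $\vartheta_l(\xi_{l'})$ is the Gram matrix of the $\sigma_l(0)$. So the $\vartheta_l$ restrict to a basis of the dual of ${\rm Rad}\,B$.

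Let $(\delta s,\delta y)$ be a null vector of (19). Pairing it with ${\rm Rad}\,B$ gives $\delta y=0$, and then $\delta s\in{\rm Rad}\,B$. Pairing it with $\partial/\partial y^l$ gives $\vartheta_l(\delta s)=0$, so $\delta s=0$. Thus (19) is nondegenerate.

Conversely, in any symplectic space containing $\mathcal T'$, the symplectic complement of $\mathcal T'$ contains ${\rm Rad}\,B$. So $\mathcal T'$ has codimension at least $\nu$.

**Result C.** *Under assumptions 1 and 2, a neighborhood of $z$ in $\mathcal S$ lies in a symplectic family of exact vacuum data on $M$ of dimension $\dim\mathcal S+\nu$. No symplectic family of smaller dimension contains it.*

The assumptions hold for the a1/1 and d/$*$ models whenever the Ricci tensor of $h$ has three distinct eigenvalues. Such a metric is not locally symmetric. A conformally flat homogeneous metric is locally symmetric [15], so the Cotton tensor has constant nonzero norm. Every conformal Killing field is then Killing. The argument following (S), applied to the Ricci tensor, puts it in $\mathfrak g$.

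The same is true for nearby members of $\mathcal S$. The fields that descend to $M$ are the two translations for a1/1, and none for d/$*$. The completed families have dimensions $8+4=12$ and $4+2(6g-6+2r)$. The first is the remaining number in the Introduction.

## VI. Concluding remarks

A Teichmüller parameter can acquire a canonical partner in three ways. If it is induced by an HPD, the partner is a homogeneous momentum, as in TKH. If it is frozen but not null, the partner is another frozen parameter. If it is null, the partner must come from outside the locally homogeneous model. In the second case the phase space is not the cotangent bundle of the space of geometries, and geometric parameters have nonzero Poisson brackets with each other.

The threshold in Result B concerns simply transitive groups. With isotropy, frozen parameters can pair already for $n=3$ (compare Ref. [4]). An example is the Kasner torus with its finite isotropy included in $G$, but there the frozen parameters disappear on passing to the translation subgroup. This cannot be done for (17) and (18), where $G$ has no smaller transitive subgroup and $\mathfrak g$ is the full symmetry algebra.

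At singular points of ${\rm Hom}(\Gamma,G)$, Result A describes the formal tangent space. The completion in Result C is local and not unique. It is a symplectic family of spacetimes, and we do not claim that its evolution reduces to ordinary differential equations.
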